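# Definable Synthesis: Deciding Church's Problem for First-Order Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Church's *synthesis* problem, we are given an ω-regular specification over inputs and outputs, and we look for a strategy all of whose computations satisfy it. A realizable specification always has a finite-state strategy. A realizable LTL specification even has a strategy that is *definable* in LTL, or equivalently in first-order logic. We observe that this fails for the *good-enough synthesis* of Almagor and Kupferman: some LTL formulas are good-enough realizable only by strategies that count. This leads to the *definable synthesis* problem, which asks whether a given ω-regular specification is realized by a first-order definable strategy.

We prove that the problem is decidable, in doubly-exponential time for specifications given by universal co-Büchi automata. The same holds for first-order logic with modular quantifiers. More generally, we can decide whether there is a strategy whose groups all lie in a given decidable class that is closed under subgroups, quotients, and extensions. The decidability of finite-state synthesis, due to Büchi and Landweber, and of first-order separation, due to Henckell, are both special cases. As an application, we decide whether an LTL formula is good-enough realized by an LTL-definable strategy.

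## 1 Introduction

*Synthesis* turns a specification into a system that satisfies it [5]. In each step the environment supplies an input and the system answers with an output. A strategy of the system *realizes* the specification if all the resulting computations satisfy it. For ω-regular specifications, realizability is decidable and finite-state strategies suffice [3].

A strategy is itself a set of computations, so we may ask in which logic it can be described. Rabinovich and Thomas proved that a realizable first-order specification is realized by a first-order definable strategy, and likewise for first-order logic with modular quantifiers [19] (see also [4]). Thus every realizable LTL formula can be strengthened, within LTL, until it determines the system completely.

In *good-enough synthesis* (GE-synthesis), introduced by Almagor and Kupferman [1], the system has to satisfy a formula $\psi$ only on *hopeful* input sequences, those for which some output sequence would satisfy it. The existence of finite-state solutions is well understood. It is 2EXPTIME-complete for LTL [1]. For deterministic parity specifications it is equivalent to recognizing history-deterministic automata, whose complexity is settled in [13, 14]. Hopefulness, however, quantifies over output sequences, and so takes us out of LTL. Can the system still be described in LTL?

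Let us look at an example. Three cups stand in a row, and the system hides under one of them. In each step the environment swaps two cups or lifts one. The system outputs its position. It must travel with its cup, except that it may change cups when its own is lifted, and it wants to be caught only finitely often. This is an LTL specification, and trying the cups in cyclic order is good enough. To do so, however, the system has to follow the two cups it is *not* under, and these may be swapped an even or an odd number of times. We show in Example 1 that no LTL-definable strategy is good enough.

We are thus led to the following problem: *given an ω-regular specification, is it realized by a first-order definable strategy?* It is substantial even when the system makes a single decision. If this decision is to report membership in a regular language, the problem is the one solved by Schützenberger, McNaughton, and Papert [21, 17]. If it is to distinguish two regular languages, the problem is first-order separation, solved by Henckell's computation of pointlike sets [10, 2, 18].

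For relations on finite words, with no on-line requirement, Lhote, Michielini, and Skrzypczak showed that definable choices need not exist [15], and solved the decision problem for two-variable logic [16]. To the best of our knowledge, the problem above was not known to be decidable even for safety specifications.

We solve it for all ω-regular specifications (Theorem 1). The solution is uniform in a class $\mathbf H$ of groups that the strategy may use. The trivial groups give first-order logic, the solvable groups add modular quantifiers, and the class of all finite groups gives finite-state synthesis. We then apply it to GE-synthesis (Theorem 2).

The difficulty is a circularity. What a formula can tell about a history depends on the strategy, since the outputs carry information. The strategy, in turn, may depend only on what a formula can tell. We break the circle by distinguishing two kinds of moves.

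- When the system has a *choice* between two outputs, it can use the choice to synchronize its memory with the computation. We show that this eliminates all counting across choices, however rare they are (Section 3.1).
- When its moves are *forced*, it has to estimate the history. Here we use an on-line version of Henckell's theorem, in which a coarser estimate may force more moves (Section 3.2).

Liveness blurs this distinction, as a deviation may be harmless once and fatal when repeated. We handle it by an induction that combines the counting annotations of bounded synthesis [20] with the odd rankings of Kupferman and Vardi [12] (Section 4).

## 2 Preliminaries

Let $\Sigma_I$ and $\Sigma_O$ be finite nonempty alphabets of inputs and outputs, and let $\Sigma=\Sigma_I\times\Sigma_O$. A *strategy* is a function $f:\Sigma_I^+\to\Sigma_O$. Its *computation* on $i_0i_1\cdots$ is the word $(i_0,f(i_0))\,(i_1,f(i_0i_1))\cdots$. Its *histories* are the finite prefixes of its computations. It *realizes* $L\subseteq\Sigma^\omega$ if all its computations are in $L$. An input sequence is *hopeful* for $L$ if it is the projection of a word in $L$. A strategy *GE-realizes* $L$ if its computations on hopeful input sequences are in $L$.

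A *universal co-Büchi automaton* (UCW) is $\mathcal U=\langle\Sigma,Q,Q_0,\Delta\rangle$, with initial states $Q_0\subseteq Q$ and transitions $\Delta\subseteq Q\times\Sigma\times\{0,1\}\times Q$. Transitions marked $1$ are *bad*. An infinite run is *rejecting* if it takes infinitely many bad transitions, and a word is accepted if it has no rejecting run from $Q_0$. UCWs recognize all ω-regular languages.

A *machine* is a finite deterministic automaton, possibly with missing transitions. We write $s\cdot u$ for the state reached from $s$ by the word $u$. The partial maps $s\mapsto s\cdot u$ form the *transition monoid*. A *group in* a semigroup is a subsemigroup that is a group.

Throughout, $\mathbf H$ is a nonempty class of finite groups that is closed under subgroups, quotients, and extensions. The last condition means that $N\in\mathbf H$ and $G/N\in\mathbf H$ imply $G\in\mathbf H$. An *$\mathbf H$-machine* is a machine such that every group in its transition monoid belongs to $\mathbf H$. A strategy is *$\mathbf H$-definable* if its set of histories is recognized by an $\mathbf H$-machine.

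For the trivial groups, $\mathbf H$-machines are the *counter-free* machines, and they recognize exactly the first-order languages [21, 17]. For the solvable groups, they recognize the languages of first-order logic with modular quantifiers [22].

A strategy is first-order definable iff some LTL formula is satisfied by exactly its computations. In one direction, "every prefix is a history" is a first-order sentence, and so is expressible in LTL [8]. In the other, an LTL formula does not distinguish $xu^my$ from $xu^{m+1}y$ for large $m$. The regular set of histories inherits this property, and so its minimal automaton is counter-free.

**Remark 1. [Reading the Outputs]** As in [19], the definition concerns histories, which contain both inputs and outputs. For instance, the strategy that toggles an output signal in every step is LTL-definable. Asking for a counter-free machine that reads only the inputs is a different, stronger requirement, and our results do not concern it.

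**Example 1.** In the game of cups, the outputs are $at_1,at_2,at_3$, and the inputs are the three swaps and $\mathit{lift}_1,\mathit{lift}_2,\mathit{lift}_3$. Let $i(j)$ be the position, after input $i$, of the cup that was at position $j$. The specification is

$$\psi=\mathsf G\bigwedge_{j}\bigwedge_{i\neq \mathit{lift}_j}\big((at_j\wedge \mathsf X\, i)\to \mathsf X\,at_{i(j)}\big)\ \wedge\ \mathsf{FG}\bigwedge_j\neg(at_j\wedge\mathsf X\,\mathit{lift}_j).$$

An input sequence is hopeful iff some cup is lifted only finitely often. A system that tries the cups in cyclic order is caught infinitely often only if every cup is lifted infinitely often. So it GE-realizes $\psi$.

Suppose that a strategy with a counter-free machine GE-realizes $\psi$. Choose $m$ such that $\sigma^m$ and $\sigma^{m+1}$ act alike for all $\sigma\in\Sigma$. Every finite input sequence has a hopeful extension, so the strategy always obeys the first conjunct.

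After the first step, mark a cup that the system is not under, and repeat the following round. If the system is at $j$, swap the other two positions $m$ or $m+1$ times, and then lift $j$. The system outputs $at_j$ during the swaps, so in both cases it reacts to the lift by moving to the same position $j'$. The marked cup ends at different positions in the two cases, and we choose a case in which it is not at $j'$. The marked cup is never lifted, so the input sequence is hopeful. Yet the system is caught in every round, a contradiction. ∎

For a nonempty set $Y$ of states of a machine, let $\mathrm{Perm}(Y)$ be the group of permutations of $Y$ that are induced by words. We call $Y$ an *orbit* if this group is transitive. We use three standard facts [7].

- **(F1)** If a finite semigroup maps homomorphically onto a group, then so does some group in it.
- **(F2)** A machine is an $\mathbf H$-machine iff $\mathrm{Perm}(Y)\in\mathbf H$ for all orbits $Y$.
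- **(F3)** Direct products of $\mathbf H$-machines, and cascades of complete $\mathbf H$-machines, are $\mathbf H$-machines. In a cascade, the letter read by a component is a function of the current letter and the states of the earlier components.

To see (F2), note that by (F1), $\mathrm{Perm}(Y)$ is a quotient of a group in the transition monoid. Conversely, such a group acts faithfully on the image of its identity, and so embeds in the product of the groups $\mathrm{Perm}(Y)$ of its orbits.

By (F2), a machine is an $\mathbf H$-machine iff all its strongly connected components are. The property is also preserved when we delete transitions, or add letters that act as the identity, as a constant, or as an existing letter.

## 3 Choices and Forced Moves

In this section we develop one tool for each of the two kinds of moves.

### 3.1 Synchronization by Choices

A *scheme* is a machine over $\Sigma$ in which every state either is an *exit*, with no outgoing transitions, or has at least one transition for each input. A pair $(s,i)$ of a state and an input that has several transitions is a *choice*. Transitions that belong to no choice are *forced*.

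A *plan* is a scheme with no choices, and an *$\mathbf H$-plan* is a plan that is an $\mathbf H$-machine. Sets of histories are prefix-closed, so the $\mathbf H$-definable strategies are exactly those given by $\mathbf H$-plans with an initial state and no exits.

A plan *resolves* a scheme $\mathcal S$ if there is a map $h$ from its states onto the states of $\mathcal S$ with two properties: $h(s\cdot\sigma)=h(s)\cdot\sigma$ whenever $s\cdot\sigma$ is defined, and $s$ is an exit iff $h(s)$ is.

**Lemma 1.** *If the forced transitions of a scheme $\mathcal S$ form an $\mathbf H$-machine, then we can construct an $\mathbf H$-plan that resolves $\mathcal S$.*

*Proof.* We use induction on the number of choices. If there are none, we take $\mathcal S$ itself. Otherwise, fix a choice $(x,i^*)$ and two of its outputs, $o_0$ and $o_1$. Replace the transitions of this choice by a single transition to a new exit. The new transition is on no cycle, so by induction an $\mathbf H$-plan resolves the new scheme, through some map $h$.

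Call the states in $h^{-1}(x)$ *gates*. For $\beta\in\{0,1\}$, pick a state $y_\beta$ with $h(y_\beta)=x\cdot(i^*,o_\beta)$. Delete the states that are mapped to the new exit, and give every gate the two transitions $(i^*,o_\beta)$, leading to $y_\beta$. We obtain a scheme $\mathcal M$ whose forced transitions form an $\mathbf H$-machine. Every plan that resolves $\mathcal M$ also resolves $\mathcal S$.

We say that a run of $\mathcal M$ *chooses*, and *emits* the bit $\beta$, when it reads $(i^*,o_\beta)$ at a gate. If two runs on the same word choose in the same step, they coincide from then on.

*Construction.* Number the states of $\mathcal M$ by $1,\dots,m$, and let $\ell=2m+3$. The plan $\mathcal P$ follows a run of $\mathcal M$, its *main run*, and exits when this run does. It works in *epochs* of $\ell$ choices of the main run, and it records the number of such choices made in the current epoch.

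It also follows $m$ *rivals*. At the start of each epoch, rival $j$ is placed in state $j$. From there it reads the same letters as the main run and counts its own choices. It is dropped, until the next epoch, if it has no transition on the current letter or if its count exceeds $2\ell$.

The main run makes its choices as follows.

- In the $j$-th choice of an epoch, for $j\le m$, it checks whether rival $j$ is present and is not at a gate. If so, it emits a bit $\beta$ for which that rival has no transition on $(i^*,o_\beta)$. Otherwise it emits $0$.
- In the remaining $m+3$ choices it emits $0\,1^{m+1}\,0$.

*Correctness.* Let $Y$ be an orbit of $\mathcal P$. We distinguish two cases.

Assume first that the main run never chooses when a word that permutes $Y$ is read from a state of $Y$. All these paths lie on cycles along which no epoch ends. Hence no rival is dropped or increases its count on them. They are therefore paths in a direct product of copies of the forced part of $\mathcal M$. By (F2) and (F3), $\mathrm{Perm}(Y)\in\mathbf H$.

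Assume now that $u$ permutes $Y$ and that the main run chooses when $u$ is read from $s\in Y$. Replacing $u$ by a power, we may assume that it fixes $Y$ pointwise. Let $s'\in Y$, and let $\pi$ and $\pi'$ be the runs of $\mathcal P$ on $u^\omega$ from $s$ and $s'$. The run $\pi$ has infinitely many epochs. We claim that the two main runs eventually coincide.

Consider an epoch of $\pi$, and let $j$ be the state of the main run of $\pi'$ when it starts. Rival $j$ of $\pi$ follows that main run until it is dropped.

- Suppose that the rival is still present at the $j$-th choice of the epoch. Then it is at a gate, since otherwise $\pi'$ could not read the letter selected by $\pi$. So both main runs choose in this step, and they coincide afterwards.
- Otherwise, $\pi'$ has chosen more than $2\ell$ times within this epoch of $\pi$, which therefore contains a whole epoch of $\pi'$. During the latter, $\pi$ chooses at most $\ell$ times, so the rival of $\pi'$ that follows it is not dropped. The previous argument now applies with the roles exchanged.

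This proves the claim. From some point on, then, $\pi$ and $\pi'$ emit the same bits in the same steps. In a sequence of complete epochs, the factor $1^{m+1}0$ occurs exactly at the ends of epochs. Hence $\pi$ and $\pi'$ eventually start an epoch together, and they are then in the same state of $\mathcal P$. Since $u$ fixes both $s$ and $s'$, we get $s=s'$. Thus $Y$ is a singleton.

By (F2), $\mathcal P$ is an $\mathbf H$-plan. ∎

### 3.2 On-Line Observers

Let $M$ be a finite monoid with a lattice order for which multiplication is monotone. We do not assume that multiplication distributes over joins.

For a group $G$ in $M$, let $G^\sharp$ be the least $z$ such that $g\le z$ for all $g\in G$ and $zz\le z$. It exists because these conditions hold for the top element and are preserved by meets. Writing $z=G^\sharp$, we have

$$gz=z=zg\ \text{ for all } g\in G,\qquad\text{and}\qquad zz=z. \tag{1}$$

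Indeed, let $e$ be the identity of $G$. The element $eze$ satisfies both conditions and is below $z$, so $z=eze$. Then $gz\le zz\le z=g(g^{-1}z)\le gz$, and symmetrically for $zg$.

A group is *$\mathbf H$-perfect* if it has no nontrivial quotient in $\mathbf H$. Every finite group $G$ has a least normal subgroup $N$ with $G/N\in\mathbf H$, called its *residual*. The residual is $\mathbf H$-perfect. Indeed, the residual $N'$ of $N$ is characteristic in $N$, hence normal in $G$, and $G/N'\in\mathbf H$ by closure under extensions. In the first-order case, all groups are $\mathbf H$-perfect.

For $B\subseteq M$, let $\mathrm{cl}(B)$ be the least set that contains $B$, is closed under products, and contains $G^\sharp$ for every $\mathbf H$-perfect group $G$ in it. We view $B$ also as an alphabet, and write $[u]$ for the product of the letters of $u\in B^*$.

An *observer* for $B$ is a map $\mathrm{ob}:B^*\to M$, with $\mathrm{ob}(\epsilon)=1$ and $\mathrm{ob}(B^+)\subseteq\mathrm{cl}(B)$, that is a function of the state of a complete $\mathbf H$-machine and satisfies the following.

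- **(O1)** $\mathrm{ob}(u)\,b\le\mathrm{ob}(ub)$ for all $u\in B^*$ and $b\in B$. In particular, $[u]\le\mathrm{ob}(u)$.
- **(O2)** Every word in $B^\omega$ can be cut into nonempty factors $u_1u_2\cdots$ for which there are $g_1,g_2,\ldots\in\mathrm{cl}(B)$ with $[u_j]\le g_j$ and $\mathrm{ob}(u_1\cdots u_j)\le g_1\cdots g_j$ for all $j$.

The closure is modelled on those of Henckell [10] and of van Gool and Steinberg [9], and approximation in abstract ordered monoids appears in [6]. The induction below is that of Wilke [23] and of Place and Zeitoun [18]. We give the proof because we need (O1) and (O2), and need them without distributivity.

**Lemma 2.** *For every nonempty $B\subseteq M$ there is an observer. It can be constructed if membership in $\mathbf H$ is decidable.*

*Proof.* Let $T=\mathrm{cl}(B)$. We use induction on $(|T|,|B|)$, ordered lexicographically.

*Base case: $|B|=1$, or $bT=T=Tb$ for all $b\in B$.* Under the second alternative, the semigroup generated by $B$ is cancellative, and so is a group. Under both, there is $m\ge1$ such that the products $[u]$ with $|u|\ge m$ form a group $G$ whose identity $e$ commutes with all $b\in B$. Let $N$ be the residual of $G$, and let $z=N^\sharp\in T$.

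For $g\in G$, the element $g^{-1}zg$ satisfies the two conditions that define $N^\sharp$, so $z\le g^{-1}zg$. Applying this to $g$ and to $g^{-1}$ gives $gz=zg$. Since $be\in G$, the element $z$ also commutes with each $b\in B$.

Let $\mathrm{ob}(u)=[u]$ if $|u|<m$, and $\mathrm{ob}(u)=[u]z$ otherwise. By (1), $[u]z$ depends only on the coset $[u]N$. So $\mathrm{ob}$ is computed by a machine that stores words shorter than $m$ and afterwards multiplies in $G/N$. This is an $\mathbf H$-machine. Property (O1) follows from $e\le z$ and $zb=bz$. For (O2), take factors of length $m$ and $g_j=[u_j]z$.

*Induction step: $|B|\geq2$, and $bT\neq T$ or $Tb\neq T$ for some $b\in B$.* If $bT\ne T$, let $B_1=\{b\}$, $B_2=B\setminus\{b\}$, and $T'=bT$. Otherwise, let $B_1=B\setminus\{b\}$, $B_2=\{b\}$, and $T'=Tb$. By (1), we have $\mathrm{cl}(T')=T'$ and $\mathrm{cl}(B_1)\,\mathrm{cl}(B_2)\subseteq T'$. The induction hypothesis gives observers $\mathrm{ob}_1$, $\mathrm{ob}_2$, and $\mathrm{ob}'$ for $B_1$, $B_2$, and $T'$.

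A *block* is a word $w=v_1v_2$ with $v_1\in B_1^+$ and $v_2\in B_2^+$. Its value is $\hat w=\mathrm{ob}_1(v_1)\,\mathrm{ob}_2(v_2)\in T'$. On $B_2^*$, let $\mathrm{ob}=\mathrm{ob}_2$. Every other word has a unique decomposition $u=v_0\,w_1\cdots w_k\,v_1v_2$, where $v_0,v_2\in B_2^*$, $v_1\in B_1^+$, and the $w_j$ are blocks. We define

$$\mathrm{ob}(u)=\mathrm{ob}_2(v_0)\ \mathrm{ob}'(\hat w_1\cdots\hat w_k)\ \mathrm{ob}_1(v_1)\ \mathrm{ob}_2(v_2).$$

This map is computed by a cascade. A counter-free component records whether we are in $v_0$, $v_1$, or $v_2$. Three components run the machines of $\mathrm{ob}_1$ and $\mathrm{ob}_2$ on these parts, and are paused and reset as needed. The last component runs the machine of $\mathrm{ob}'$. It advances when a letter of $B_1$ follows a block. By (F3), the cascade is an $\mathbf H$-machine.

Property (O1) follows from (O1) for the part that the new letter extends. When the letter follows a block $w$, we also use $\mathrm{ob}'(\hat w_1\cdots\hat w_k)\,\hat w\le\mathrm{ob}'(\hat w_1\cdots\hat w_k\hat w)$.

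For (O2), suppose first that the word is eventually over $B_1$ or eventually over $B_2$. We apply (O2) to its longest such suffix, and absorb the rest of the word into the first factor. Otherwise, the word is $v_0w_1w_2\cdots$. We apply (O2) for $\mathrm{ob}'$ to $\hat w_1\hat w_2\cdots$, cut at the corresponding ends of blocks, and absorb $v_0$ into the first factor. This works because $[w_j]\le\hat w_j$ and $\mathrm{ob}(v_0w_1\cdots w_k)\le\mathrm{ob}_2(v_0)\,\mathrm{ob}'(\hat w_1\cdots\hat w_k)$. ∎

## 4 Definable Synthesis

The *$\mathbf H$-definable synthesis problem* is to decide, given a UCW $\mathcal U$, whether its language is realized by an $\mathbf H$-definable strategy, and if so, to return an $\mathbf H$-machine for such a strategy.

**Theorem 1.** *The $\mathbf H$-definable synthesis problem is decidable iff membership in $\mathbf H$ is decidable. If membership can be tested in time polynomial in the order of the group, then the decision takes time $2^{2^{O(n^2)}}\cdot|\Sigma|^{O(1)}$ for a UCW with $n$ states. This holds, in particular, for first-order logic, with or without modular quantifiers.*

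We fix $\mathcal U=\langle\Sigma,Q,Q_0,\Delta\rangle$ with $|Q|=n$. We describe a finite system of rules, prove it sound and complete, and then derive the theorem.

### 4.1 Goals and Rules

A *profile* is a subset of $Q\times\{0,1\}\times Q$. Profiles are multiplied by

$$PP'=\{(p,\max\{c,c'\},q):(p,c,p')\in P\text{ and }(p',c',q)\in P'\text{ for some }p'\}.$$

The identity is $\mathbf 1=\{(q,0,q):q\in Q\}$. For a letter $\sigma$, let $\langle\sigma\rangle=\{(p,c,q):(p,\sigma,c,q)\in\Delta\}$, and extend this to words by products. For $X\subseteq Q$, let $XP$ be the set of states $q$ such that $(p,c,q)\in P$ for some $p\in X$ and some $c$.

A *goal* is a pair $(X,\Theta)$, where $X\subseteq Q$ and $\Theta$ is a set of profiles. A scheme with an initial state *meets* the goal if:

- no infinite word that it reads has a rejecting run of $\mathcal U$ from $X$; and
- each reachable exit can be labelled by a profile in $\Theta$ that contains $\langle u\rangle$ for all words $u$ leading to that exit.

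We are looking for an $\mathbf H$-plan that meets $(Q_0,\emptyset)$.

An *estimate* is a pair $k=(R,r)$ of a profile $R$ and a *ranking* $r:Q\to\{0,\dots,2n,\infty\}$. Its domain, $\mathrm{dom}(k)$, is the set of states of finite rank. Intuitively, $R$ bounds the profile of the word read so far, and $r$ ranks the states in which runs may be. Estimates form a lattice $K$, in which $(R,r)\le(R',r')$ iff $R\subseteq R'$ and $r\ge r'$ pointwise. Thus larger estimates have larger domains.

Let $j\ominus c$ be $j-1$ if $j$ is odd and $c=1$, and $j$ otherwise. The rank $\infty$ is neither odd nor even. Profiles act on estimates by

$$(R,r)\cdot P=(RP,r'),\qquad\text{where } r'(q)=\min\{r(p)\ominus c:(p,c,q)\in P\}.$$

Here $\min\emptyset=\infty$. This is a monoid action. It is monotone in both arguments, and it sends unions of profiles to joins.

We say that $P$ *makes progress* from $(R,r)$ to $(R',r')$ if there is no $(p,c,q)\in P$ for which $r(p)$ and $r'(q)$ are the same even number.

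Consider two sets $W,E\subseteq K$, of working estimates and exit estimates. An estimate is *safe* if it is below an element of $W\cup E$, and *final* if it is below an element of $E$.

Let $K_\bot$ be $K$ with a new least element $\bot$. Let $M$ consist of all pairs $g=(F_g,P_g)$, where $F_g:K_\bot\to K_\bot$ is a monotone map with $F_g(\bot)=\bot$, and $P_g$ is a profile. We order $M$ pointwise, and let $gg'=(F_{g'}\circ F_g,\ P_gP_{g'})$. This is an ordered monoid as in Section 3.2.

For $\sigma=(i,o)$ and $k\in K$, let

$$F_\sigma(k)=\begin{cases}\bot&\text{if $k$ is final, or $k\cdot\langle i,o'\rangle$ is safe for some $o'\neq o$,}\\ k\cdot\langle\sigma\rangle&\text{otherwise.}\end{cases}$$

Thus $F_\sigma$ updates the estimate when the system has no alternative to $o$. The safe and the final estimates are closed downwards, so $F_\sigma$ is monotone. Let $g_\sigma=(F_\sigma,\langle\sigma\rangle)\in M$, and let $T(W,E)=\mathrm{cl}(\{g_\sigma:\sigma\in\Sigma\})$.

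The *derivable* goals form the least set closed under the following three rules.

**Stop.** Every goal $(X,\{\mathbf 1\})$ is derivable.

**Sequence.** Suppose that $(X,\Theta)$ is derivable, and that for each $P\in\Theta$ we have a derivable goal $(X_P,\Theta_P)$ with $XP\subseteq X_P$. Then $(X,\{PP':P\in\Theta,\ P'\in\Theta_P\})$ is derivable.

**Loop.** Suppose that $W,E\subseteq K$ satisfy the following conditions.

- **(L1)** For each $k\in W$ there is a derivable goal $(\mathrm{dom}(k),\Theta)$ with the following property. For every $P\in\Theta$ there is $k'\ge k\cdot P$ such that either $k'\in E$, or $k'\in W$ and $P$ makes progress from $k$ to $k'$.
- **(L2)** For all $g\in T(W,E)$ and all safe $k$, the value $F_g(k)$ is safe or is $\bot$.
- **(L3)** For all $g\in T(W,E)$ and all safe $k$ with $F_g(k)=k$, there is no $q\in\mathrm{dom}(k)$ with $(q,1,q)\in P_g$.

Then, for every $k_0=(R_0,r_0)\in W$ with $\mathbf 1\subseteq R_0$, the goal $(\mathrm{dom}(k_0),\{R:(R,r)\in E\})$ is derivable.

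### 4.2 From Derivations to Plans

**Lemma 3.** *Every derivable goal is met by an $\mathbf H$-plan. The plan can be constructed from the derivation if membership in $\mathbf H$ is decidable.*

*Proof.* We use induction on the derivation. For Stop, take a single exit. For Sequence, replace each exit labelled $P$ by the initial state of a plan for $(X_P,\Theta_P)$. This creates no new cycles, so the result is an $\mathbf H$-plan.

For Loop, we build a scheme that alternates between making progress and waiting for a choice. It has an exit $e_k$ for each $k\in E$, and two components for each $k\in W$. It starts in the progress component of $k_0$, and we keep only its reachable states.

The *progress component* of $k$ is an $\mathbf H$-plan that meets the goal given by (L1). Each of its exits has a label $P$, for which (L1) supplies an estimate $k'$. We identify this exit with $e_{k'}$ if $k'\in E$, and with the initial state of the waiting component of $k'$ otherwise.

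The *waiting component* of $k$ runs the machine of an observer for $\{g_\sigma:\sigma\in\Sigma\}$, reading $\sigma$ as $g_\sigma$. After it has read $u$, its estimate is $\hat k=F_{\mathrm{ob}(u)}(k)$, which depends only on its state. If $\hat k$ is final, we identify the state with $e_{k'}$, for some $k'\in E$ above $\hat k$. Otherwise, on input $i$ we allow exactly the outputs $o$ for which $\hat k\cdot\langle i,o\rangle$ is safe.

- If there is one such output, the transition is that of the observer, and it stays in the component.
- If there are several, then for each of them we pick $k'\in W\cup E$ above $\hat k\cdot\langle i,o\rangle$. The transition leads to $e_{k'}$ if $k'\in E$, and to the progress component of $k'$ otherwise.

We check that this is a scheme. The initial estimate $k$ of a waiting component is safe. Suppose that the component stays on reading $\sigma$ with estimate $\hat k$. Then $F_\sigma(\hat k)=\hat k\cdot\langle\sigma\rangle$, and by (O1) the next estimate is at least $\hat k\cdot\langle\sigma\rangle$. So it is not $\bot$, and by (L2) it is safe. Also, for a safe estimate $\hat k$ that is not final, every input has an allowed output. Otherwise some $F_\sigma(\hat k)$ would be neither safe nor $\bot$, contradicting (L2).

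A cycle of forced transitions stays within one component. Hence the forced transitions form an $\mathbf H$-machine, and by Lemma 1 an $\mathbf H$-plan resolves the scheme. It remains to show that the scheme meets the goal, since the plan, started above the initial state, then does too.

As the scheme reads a word, we have attached an estimate to each entry into a component, to each departure from it, and to each position inside a waiting component. By construction,

$$k\cdot\langle u\rangle\le k'\quad\text{whenever $k$ is attached before $k'$ and $u$ is read between them.}\tag{2}$$

In particular, if $u$ leads to $e_{(R,r)}$, then $\langle u\rangle\subseteq R_0\langle u\rangle\subseteq R$. This is the requirement on exits.

Now let the scheme read an infinite word, and suppose that $\rho$ is a rejecting run of $\mathcal U$ on it from $\mathrm{dom}(k_0)$. By (2), the state of $\rho$ has finite rank in each attached estimate, and these ranks never increase. There are three cases.

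*The scheme eventually stays in the progress component of some $k$.* When it enters, $\rho$ is in $\mathrm{dom}(k)$. This contradicts the goal that the component meets.

*The scheme passes through progress components infinitely often.* The rank of $\rho$ is eventually constant. It cannot be odd, since by (2) the next bad transition would lower it. It cannot be even, since the profile of each pass is contained in a profile that makes progress.

*The scheme eventually stays in the waiting component of some $k$.* Apply (O2) to the word read there, obtaining factors $u_j$ and elements $g_j\in T(W,E)$. Let $k_j=F_{g_1\cdots g_j}(k)$, and let $q_j$ be the state of $\rho$ after $u_1\cdots u_j$. The value $k_j$ is above the estimate attached to this position. Hence it is not $\bot$, it is safe by (L2), and $q_j\in\mathrm{dom}(k_j)$. There are $j<j'$ such that $(k_j,q_j)=(k_{j'},q_{j'})$ and $\rho$ takes a bad transition between the two positions. Then $g=g_{j+1}\cdots g_{j'}$ satisfies $F_g(k_j)=k_j$ and $(q_j,1,q_j)\in P_g$, contradicting (L3). ∎

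### 4.3 From Plans to Derivations

**Lemma 4.** *If an $\mathbf H$-definable strategy realizes the language of $\mathcal U$, then $(X,\emptyset)$ is derivable for some $X\supseteq Q_0$.*

*Proof.* Let $\mathcal D$ be an $\mathbf H$-plan for the strategy, with initial state $d_0$ and no exits. For a state $x$ of $\mathcal D$ and $q\in Q$, let $\mu(x,q)\in\mathbb N\cup\{\infty\}$ be the supremum of the number of bad transitions on paths from $(x,q)$ in the product of $\mathcal D$ and $\mathcal U$. Then

$$\mu(x\cdot u,q)+c\le\mu(x,p)\quad\text{whenever $x\cdot u$ is defined and $(p,c,q)\in\langle u\rangle$.}\tag{3}$$

Let $X_x=\{q:\mu(x,q)<\infty\}$. The product is finite and no computation has a rejecting run from $Q_0$, so $Q_0\subseteq X_{d_0}$.

We call the finite values of $\mu$ *levels*. A level $\lambda$ is *occupied* at $x$ if $\mu(x,q)=\lambda$ for some $q$. There are finitely many levels. Their number may be large, but at most $n$ of them are occupied at any one state.

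For a set $\Lambda$ of levels, let $C_\Lambda$ be the set of states at which all levels of $\Lambda$ are occupied. Let $\mathcal D[d,\Lambda]$ be obtained from $\mathcal D$ by turning the states outside $C_\Lambda$ into exits and keeping the states reachable from $d$. It is an $\mathbf H$-plan. For each of its states $x$, let $P_\Lambda(d,x)$ be the union of the profiles of the words that lead in it from $d$ to $x$. We prove that the goal

$$\gamma(d,\Lambda)=\big(X_d,\ \{P_\Lambda(d,x):x\text{ is an exit of }\mathcal D[d,\Lambda]\}\big)$$

is derivable for all $d$ and $\Lambda$. This suffices, as $\gamma(d_0,\emptyset)=(X_{d_0},\emptyset)$.

We use downward induction on $|\Lambda|$. If $d\notin C_\Lambda$, we apply Stop. So assume that $d\in C_\Lambda$, which implies $|\Lambda|\le n$. Let $\mathcal A=\mathcal D[d,\Lambda]$. For each state $x$ of $\mathcal A$, define a ranking by

$$r_x(q)=|\{\lambda\in\Lambda:\lambda<\mu(x,q)\}|+|\{\lambda\in\Lambda:\lambda\le\mu(x,q)\}|$$

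for $q\in X_x$, and $r_x(q)=\infty$ otherwise. The rank is monotone in $\mu(x,q)$. It is odd exactly when $\mu(x,q)\in\Lambda$, and in that case every smaller value of $\mu$ has a smaller rank. Let $k_x=(P_\Lambda(d,x),r_x)$. By (3),

$$k_x\cdot\langle u\rangle\le k_{x\cdot u}\quad\text{whenever $x\cdot u$ is defined in $\mathcal A$.}\tag{4}$$

Let $E$ consist of the estimates $k_x$ of the exits of $\mathcal A$, and let $W$ consist of those of its other states. With $k_0=k_d$, the conclusion of Loop is $\gamma(d,\Lambda)$. We verify its conditions.

*Condition (L1).* Let $x_0$ be a state of $\mathcal A$ that is not an exit, and let $\lambda_1>\dots>\lambda_m$ be all the levels outside $\Lambda$. The idea is to follow $\mathcal D$ until $\lambda_1$ is unoccupied, then until $\lambda_2$ is unoccupied, and so on.

A *chain* is a sequence $x_0,\dots,x_j$ in which each $x_h$, for $h\geq1$, is an exit of $\mathcal D[x_{h-1},\Lambda\cup\{\lambda_h\}]$. Its profile is $P_1\cdots P_j$, where $P_h=P_{\Lambda\cup\{\lambda_h\}}(x_{h-1},x_h)$.

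For every $j\le m$, there is a derivable goal $(X_{x_0},\Theta_j)$ in which each member of $\Theta_j$ is the profile of some chain $x_0,\dots,x_j$. For $j=0$, use Stop. To pass from $j$ to $j+1$, fix one chain for each $P\in\Theta_j$. By (3), we have $X_{x_0}P\subseteq X_{x_j}$. The goal $\gamma(x_j,\Lambda\cup\{\lambda_{j+1}\})$ is derivable by the induction hypothesis, so we can apply Sequence.

Consider $P\in\Theta_m$, with chain $x_0,\dots,x_m$. All the paths involved are paths of $\mathcal A$, so $k_{x_0}\cdot P\le k_{x_m}$ by (4). If $x_m$ is an exit of $\mathcal A$, then $k_{x_m}\in E$, as required.

Otherwise, all $x_h$ are in $C_\Lambda$, since a chain that leaves $C_\Lambda$ is constant from then on. Hence $\lambda_h$ is unoccupied at $x_h$ for every $h\ge1$. We show that $P$ makes progress from $k_{x_0}$ to $k_{x_m}$.

Suppose that $(p,c,q)\in P$ and that $r_{x_0}(p)=r_{x_m}(q)$ is even. By (3), there are states $p=q_0,\dots,q_m=q$ for which the levels $\mu_h=\mu(x_h,q_h)$ are non-increasing. Their ranks are all equal and even, so every $\mu_h$ is among $\lambda_1,\dots,\lambda_m$. This is already impossible if $m=0$. If $m\ge1$, then $\mu_h\neq\lambda_h$ for all $h\ge1$, and induction on $h$ gives $\mu_h<\lambda_h$. For $h=m$ this is a contradiction.

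*Conditions (L2) and (L3).* Let $S$ be the transition monoid of $\mathcal A$. We say that $t\in S$ *covers* $g\in M$ if the following hold for all states $x$ of $\mathcal A$.

- (a) If $k\le k_x$ and $F_g(k)\ne\bot$, then $x\cdot t$ is defined and $F_g(k)\le k_{x\cdot t}$.
- (b) If $x\cdot t$ is defined and $(p,c,q)\in P_g$, then $\mu(x\cdot t,q)+c\le\mu(x,p)$.

The elements covered by $t$ include the least element of $M$, and they are closed downwards and under joins. So they are the elements below some $z_t\in M$. If $t$ covers $g$ and $t'$ covers $g'$, then $tt'$ covers $gg'$. Thus $z_tz_{t'}\le z_{tt'}$.

We claim that every element of $T(W,E)$ is covered. Products have just been dealt with, so we consider the generators and the operation $\sharp$.

Let $\sigma=(i,o)$, and suppose that $k\le k_x$ and $F_\sigma(k)\neq\bot$. Then $k$ is not final, so $x$ is not an exit. Let $o'$ be the output of $\mathcal A$ at $x$ on input $i$. By (4), $k\cdot\langle i,o'\rangle$ is safe, and therefore $o'=o$. Together with (3) and (4), this shows that the map induced by $\sigma$ covers $g_\sigma$.

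Now let $G$ be an $\mathbf H$-perfect group of covered elements. The pairs $(g,t)\in G\times S$ with $g\le z_t$ form a semigroup that projects onto $G$. By (F1), it contains a group $\Gamma$ that projects onto $G$. The projection of $\Gamma$ to $S$ is a group, which is in $\mathbf H$ because $\mathcal A$ is an $\mathbf H$-machine.

Let $t$ be the identity of this group, and let $G_0=\{g:(g,t)\in\Gamma\}$. Then $G_0$ is normal in $G$, and $G/G_0$ is a quotient of the projection of $\Gamma$ to $S$. Since $G$ is $\mathbf H$-perfect, $G_0=G$. So all elements of $G$ are below $z_t$, and $z_tz_t\le z_t$. Hence $G^\sharp\le z_t$, which proves the claim.

Condition (L2) now follows from (a). For (L3), suppose that $t$ covers $g$, that $k\le k_x$, and that $F_g(k)=k$. By (a), $x\cdot t^j$ is defined for every $j$. If $q\in\mathrm{dom}(k)$, then $\mu(x,q)$ is finite. If also $(q,1,q)\in P_g$, then by (b) the numbers $\mu(x\cdot t^j,q)$ decrease forever, which is impossible. ∎

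### 4.4 The Algorithm

*Proof of Theorem 1.* By Lemmas 3 and 4, an $\mathbf H$-definable realizing strategy exists iff $(X,\emptyset)$ is derivable for some $X\supseteq Q_0$. When membership in $\mathbf H$ is decidable, we compute the derivable goals by saturation, and obtain a plan from Lemma 3.

For the running time, note that there are $2^{O(n^2)}$ profiles and estimates. Hence the numbers of goals, of instances of Sequence, of pairs $(W,E)$, and of elements of $M$ are all $2^{2^{O(n^2)}}$. A group in $M$ is generated by at most $1+\log_2|M|$ elements. So we can list all groups in $M$, with their normal subgroups, within the same bound. Given a polynomial membership test for $\mathbf H$, we can therefore compute each $T(W,E)$ and check (L1)–(L3) in the stated time.

For the converse, consider a finite group $G$. Let the inputs be the elements of $G$ and a letter $\#$, and let the outputs be the elements of $G$. The specification requires the output at the first $\#$ to be the product of the preceding inputs, and all other outputs to be the identity. It is realized by exactly one strategy. In the minimal machine for its histories, one strongly connected component is the Cayley graph of $G$, and the others are single states. So this strategy is $\mathbf H$-definable iff $G\in\mathbf H$. ∎

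**Remark 2. [Special Cases]** When $\mathbf H$ contains all finite groups, Theorem 1 gives the decidability of finite-state synthesis [3]. For separation, take two regular languages $L_1$ and $L_2$. Require the output at the first $\#$ to be $1$ after a word of $L_1$ and $0$ after a word of $L_2$, and require all other outputs to be $0$. A first-order definable strategy exists iff a first-order language separates $L_1$ from $L_2$ [10, 18].

## 5 Definable Good-Enough Synthesis

We return to LTL formulas over sets $I$ and $O$ of input and output signals, so that $\Sigma_I=2^I$ and $\Sigma_O=2^O$. We use two results from Theorem 1 of [1] and its proof. First, given $\psi$, one can construct a UCW with $2^{O(|\psi|)}$ states whose language is realized by exactly the strategies that GE-realize $\psi$. Second, GE-realizability by finite-state strategies is 2EXPTIME-hard.

**Theorem 2.** *Deciding whether an LTL formula is GE-realized by an LTL-definable strategy is in 3EXPTIME and is 2EXPTIME-hard. When such a strategy exists, an LTL formula that defines one can be computed.*

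*Proof.* For the upper bound, apply Theorem 1, with the class of trivial groups, to the UCW above. The translation of the resulting counter-free machine into LTL is effective [17, 8].

For the lower bound, add an output signal that does not occur in $\psi$. Suppose that a finite-state strategy GE-realizes $\psi$ over the original signals. View it as a plan, and allow both values of the new signal in every transition. The resulting scheme has no forced transitions, so by Lemma 1 a counter-free plan resolves it. This plan gives an LTL-definable strategy that GE-realizes $\psi$. Conversely, erasing the new signal from a definable strategy that GE-realizes $\psi$ leaves a finite-state one. ∎

**Remark 3. [A Spare Signal]** The last argument applies to every ω-regular specification: one unconstrained output signal turns any finite-state solution into an LTL-definable one. The obstacle in Example 1 is that the system has no freedom while the cups are being swapped.

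**Remark 4. [Guarantees and Quality]** Almagor and Kupferman also reduce GE-synthesis with a guarantee, and the worst-case variants of multi-valued GE-synthesis, to UCWs of exponential size [1]. Theorem 1 therefore decides the definable versions of these problems too, in triply-exponential time.

## 6 Discussion

We showed that one can decide whether an ω-regular specification has a first-order definable implementation, and gave the corresponding result for every decidable class of groups closed under subgroups, quotients, and extensions. The proof also identifies where the need for counting comes from. Counting is unavoidable only along stretches of a computation in which the system has no alternative output.

Two quantitative questions remain. Our bounds for GE-synthesis are one exponential apart, and we do not know the exact complexity. Also, while the decision procedure is elementary, we have not proved an elementary bound on the size of the strategies, since Lemma 1 eliminates the choices one at a time. A construction that resolves all choices together would be a first step towards such a bound.
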